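# Thickness law for the nonlinear magneto-optical Kerr spectra of metal films with exact dipole matrix elements

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the second-harmonic susceptibility of a metal film with $n$ layers approaches the sum of its two surface susceptibilities. The calculation uses multi-orbital tight-binding bands and exact dipole matrix elements. Without spin-orbit coupling the difference decays as $n^{-2}$. In a magnetized film with unequal faces it can decay as slowly as $n^{-1}$. This slow term is an electric-dipole response of the whole centrosymmetric interior. Its spectrum is a bulk quantity, and its amplitude is set by the nonreciprocity of electron reflection at the faces. We prove both laws, with explicit coefficients and down to zero temperature, for isolated single-channel Fermi-surface calipers. For general multiband metals such as *bcc* Fe we derive a trace formula and the contribution of each single round trip. An *fcc*(001) film is solved in closed form.

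## I. INTRODUCTION

Second-harmonic generation (SHG) is dipole-forbidden in centrosymmetric crystals. For this reason the nonlinear magneto-optical Kerr effect (NOLIMOKE) is used to observe the magnetism of surfaces and buried interfaces [1,2]. Pustogowa, Hübner, Bennemann, and Kraft [3] computed its spectra for Fe films of up to seven layers. They took the matrix elements as constants and imposed the surface sensitivity through a weight factor. They concluded that the signal stems from the top layer, becomes nearly independent of thickness, and is linear in spin-orbit coupling. A derivation from the matrix elements, and the role of quantum-well states, were left open.

Matrix elements were later computed for Fe monolayers and thin Fe/Cu slabs [4]. Experiments on noble-metal overlayers showed strong thickness oscillations [5], which a model based on interface moments did not reproduce [6]. Luce *et al.* [7] obtained such oscillations numerically, with constant matrix elements and at zero in-plane momentum. Recent layer-resolved theories find that layers with a local inversion center are silent, so that the response is confined to a skin [8]. To our knowledge, none of this work gives the law by which NOLIMOKE converges with thickness.

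Here we derive that law. We use the description of quantum size effects by calipers and reflection amplitudes, which was developed for interlayer exchange coupling [9] and applied to the linear Kerr effect [10]. Two physical ingredients are also known separately. A magnetic interface with Rashba coupling reflects electrons with momenta $\mathbf k$ and $-\mathbf k$ differently [11], and an asymmetric carrier distribution produces bulk SHG [12]. We show that confinement combines them in equilibrium.

Section II develops the theory, Section III gives the thickness laws and an example, and Section IV discusses them. Under the hypothesis stated in Section III we find:

(i) The susceptibility tends to a sum of two surface terms, without any imposed weight factor.

(ii) The magnetic quantum-well oscillations can decay one power of $n$ more slowly than the nonmagnetic ones. A response operator confined to the faces cannot produce this.

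(iii) The slow term factorizes into a bulk spectrum and a function of thickness. It need not be linear in spin-orbit coupling.

## II. THEORY

**Susceptibility.** We set $\hbar=1$ and take the layer spacing as unit of length. The layers are $l=1,\dots,n$ from top to bottom, and $\mathbf k$ is the in-plane momentum. The Hamiltonian $H_n(\mathbf k)$ has finite hopping range and finitely many spin orbitals per cell. It includes exchange and spin-orbit coupling.

It equals the bulk Hamiltonian except in a fixed number of layers at each face. These layers are arbitrary and may represent caps or a finite substrate. The two half-crystals are denoted by $H_t$ and $H_b$. The bulk Bloch Hamiltonian $h(\mathbf K)$, with $\mathbf K=(\mathbf k,\kappa)$, has an inversion center. The dipole operator is
$$\mathbf r=(i\partial_{k_x},i\partial_{k_y},l)+\mathbf d ,$$
where the finite-range matrix $\mathbf d$ holds the remaining, for example intra-atomic, matrix elements. It too is modified only at the faces and respects the bulk inversion. The Fermi level $\mu$ is fixed.

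As in Ref. [3], the frequency $w=\omega+i\alpha$ has a fixed broadening $\alpha>0$. With $LX=[H,X]$ and the Fermi function $f$, a uniform field $\mathbf E$ induces the density matrices
$$\rho_1=e(w-L)^{-1}[\mathbf E\cdot\mathbf r,f(H)],\qquad \rho_2=e(2w-L)^{-1}[\mathbf E\cdot\mathbf r,\rho_1].$$
In the polarization $-e\,{\rm Tr}\,\mathbf r\rho_2$ we move all operations onto $\mathbf r$. With $\Gamma_w=(w+L)^{-1}$, the susceptibility per area becomes
$$\chi_n=\int\frac{d^2k}{(2\pi)^2}\,{\rm Tr}\,[f(H_n)O_n],\tag{1}$$
$$O_{abc}=-\frac{e^3}{2}\Big\{\big[\Gamma_w[\Gamma_{2w}r_a,r_b],r_c\big]+(b\leftrightarrow c)\Big\}.\tag{2}$$
Here $\Gamma_{2w}r_a$ means $(r_a-\Gamma_{2w}[H,r_a])/2w$, so that $O$ is bounded. This is the three-matrix-element formula of Refs. [2,3] for uniform fields, with exact interband and intraband matrix elements. We suppress the tensor indices.

If $H$ and $\mathbf r$ split into blocks, everything below applies to each block. This covers first order in spin-orbit coupling for collinear magnetization $\mathbf M$. Indeed, a spin rotation by $\pi$ about $\mathbf M$ reverses the spin-flip terms and leaves $\chi_n$ unchanged, so these terms enter only at second order.

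**Locality.** For complex $\boldsymbol\theta$ put
$$H^{\boldsymbol\theta}=e^{-i\theta_zl}H(\mathbf k+\boldsymbol\theta_\parallel)e^{i\theta_zl}.$$
For small ${\rm Im}\,\boldsymbol\theta$ its anti-Hermitian part is $O(|{\rm Im}\,\boldsymbol\theta|)$, uniformly in $n$. Therefore
$$\Gamma_wX=-i\int_0^\infty dt\,e^{iwt}e^{iHt}Xe^{-iHt}$$
still converges after this substitution, provided $|{\rm Im}\,\boldsymbol\theta|$ is below a small multiple of $\alpha$. Commutators with $i\partial_k$ and $l$ are derivatives in $\boldsymbol\theta$ and are controlled by Cauchy's estimate.

Thus $O$ is analytic in $\mathbf k$, and $O(l,l')$ decays exponentially in $|l-l'|$. The same bound in Duhamel's formula gives
$$O_n=O_\infty+\delta O_t+\delta O_b+O(e^{-cn}).\tag{3}$$
The operators $\delta O_{t,b}$ are independent of $n$ and decay exponentially away from their faces. Throughout, $c$ and $c'$ denote positive constants.

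The bulk operator $O_\infty$ is obtained from Eq. (2) with $H\to h(\mathbf K)$ and $[X,r_a]\to-i\partial_{K_a}X+[X,d_a]$. Its expectation value $\beta(\mathbf K;\omega)$ in a Bloch state is the hyperpolarizability added by one electron in that state. Inversion gives $\beta(-\mathbf K)=-\beta(\mathbf K)$ for a nondegenerate band. For a single band $\varepsilon(\mathbf K)$ with $\mathbf d=0$,
$$\beta_{abc}=\frac{ie^3}{4w^3}\,\partial_a\partial_b\partial_c\,\varepsilon .\tag{4}$$

We call a quantity *additive* if it equals $na+b_t+b_b+O(n^{-J})$ for every $J$. Here $a$ depends only on the bulk, and $b_t,b_b$ each depend on one half-crystal.

For smooth $F$, the trace ${\rm Tr}\,F(H_n)O_n$ is additive. To see this, write $F(H_n)$ as a Fourier integral over time. For $|t|<cn$ the bound above separates the faces up to exponentially small terms, and the remaining times contribute less than any power of $n$. Only the Fermi edge needs further work.

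**Quiet points.** Let $\mathbf v=(\partial_{k_x}H,\partial_{k_y}H,i[H,l])$. We call $\mathbf k_0$ *quiet* if, for some real vector $\mathbf u$, the form $V=\mathbf u\cdot\mathbf v$ has a positive lower bound on the following states of energy $\mu$ at $\mathbf k_0$: the Bloch states for every real $\kappa$, and the bound states of $H_t$ and $H_b$. Band edges and surface states are allowed.

**Lemma 1.** *Let $\eta(\mathbf k)$ be a smooth window supported near a quiet point. At $T=0$, the integral $\int d^2k\,\eta\,{\rm Tr}\,f(H_n)O_n$ is additive, uniformly under small changes of $\mu$.*

*Proof.* We use a positive commutator [13] and a complex deformation. First we show that, for some large $\Lambda$,
$$V+\Lambda(H-\mu)^2\ge c.\tag{5}$$
For the bulk this follows from compactness in $\kappa$.

Suppose it fails for a half-crystal. Then there are unit vectors $x_j$ with $(H-\mu)x_j\to0$ and $\limsup\langle V\rangle\le0$. A subsequence has a weak limit $x$, which is zero or a bound state. The remainder $y_j=x_j-x$ escapes from the surface, so the bulk inequality gives $\langle y_j,Vy_j\rangle\ge c\|y_j\|^2-o(1)$. The cross terms tend to zero, and $\langle x,Vx\rangle\ge c\|x\|^2$. This is a contradiction.

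A partition of unity varying on the scale $n$ transfers Eq. (5) to thick films, with error $O(1/n)$. The inequality persists for nearby $\mathbf k$ and $\mu$.

Next take $\boldsymbol\theta=-is\mathbf u$ with $0<s\le s_0$, and put $Z=\mu+iy-H^{\boldsymbol\theta}$ with $0<y\le Y$. For a unit vector $x$, Eq. (5) gives
$$\|Zx\|\ge{\rm Im}\langle x,Zx\rangle\ge y+cs-\Lambda s\|(H-\mu)x\|^2-O(s^2).$$
Also $\|(H-\mu)x\|\le\|Zx\|+y+O(s)$. For small $s_0$ these two bounds exclude $\|Zx\|<cs/2$. The same holds for $Z^\dagger$, so $\|Z^{-1}\|\le2/(cs)$.

Conjugation with exponential weights [14] shows that $Z^{-1}(l,l')$ decays as $e^{-c's|l-l'|}$. Define
$$\mathcal T(\mathbf k)={\rm Tr}\,O_n(\mu+iy-H_n)^{-1}.$$
This trace is unchanged by the similarity transformation in $\theta_z$. By Eq. (3) and the resolvent identity,
$$\mathcal T(\mathbf k-is\mathbf u_\parallel)=n\,t_\infty+t_t+t_b+O(ns^{-m}e^{-c'sn}).\tag{6}$$
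The $t$'s are independent of $n$ and are $O(s^{-m})$, for a fixed $m$.

Put $D=-i\mathbf u_\parallel\cdot\nabla_k$ and $\eta_s=\sum_{j\le J}s^jD^j\eta/j!$. Differentiation in $s$ and partial integration in $\mathbf k$ give
$$\int\eta\,\mathcal T=\int\eta_{s_0}\mathcal T(\mathbf k-is_0\mathbf u_\parallel)+\int_0^{s_0}\!ds\,\frac{s^J}{J!}\int(D^{J+1}\eta)\,\mathcal T(\mathbf k-is\mathbf u_\parallel).$$
Inserting Eq. (6) leaves an error $O(n^{m-J})$, uniformly in $y$, with $J$ arbitrary. For $y<0$ reverse $s$.

Finally, $f(H_n)$ is the resolvent integral over a rectangle whose right side is $\mu+iy$, $|y|\le Y$. The other sides stay a fixed distance from the spectrum and need no deformation. ∎

**Regular points.** We call $\mathbf k_0$ *regular* if the real zeros $\kappa$ of $\det[h(\mathbf k_0,\kappa)-\mu]$ are simple and neither half-crystal has a bound state at $\mu$. For nearby $(E,\mathbf k)$ there are then $N$ downward and $N$ upward Bloch waves $\psi_j^\pm$, which we normalize to unit flux. Let $v_j^\pm$ be their normal velocities, and put
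$$D_\pm={\rm diag}(\kappa_j^\pm),\qquad B_\pm={\rm diag}(\beta_j^\pm/|v_j^\pm|).$$
All other solutions are evanescent, at a rate bounded away from zero.

At each face, mode matching gives as many equations as there are outgoing and decaying waves. The solution is unique, because a solution without incoming waves carries no flux and would be a bound state. This defines unitary $N\times N$ reflection matrices $S_t$ and $S_b$, analytic in $E$ and $\mathbf k$. The phases in $S_b$ refer to the layer $l=n$.

**Lemma 2.** *Near a regular point, for bounded $F$ supported near $\mu$,*
$${\rm Tr}\,F(H_n)O_n=\sum_{p\in\mathbb Z}\int\frac{dE}{2\pi}F(E)\,{\rm Tr}\big[(n\mathcal B+\mathcal C)U^p\big]+O(e^{-cn}).\tag{7}$$
*The sum is a Dirac comb in $E$. The matrix $U$ is unitary, and*
$$U=e^{-inD_-}S_be^{inD_+}S_t+O(e^{-cn}),\qquad \mathcal B=B_-+S_t^\dagger B_+S_t,$$
$$\mathcal C=C_t+S_t^\dagger e^{-inD_+}C_be^{inD_+}S_t .$$
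*The matrices $C_t,C_b$ are analytic and independent of $n$, and each belongs to one half-crystal.*

*Proof.* We use scattering quantization and the time-delay identity [15]. Start with upward amplitudes $a$ at the top and follow one round trip. Eliminate the evanescent amplitudes by requiring that they reproduce themselves. This is possible because they lose a factor $e^{-cn}$ on the way.

We obtain solutions $\Psi_t$ and $\Psi_b$ that obey the top and bottom boundary conditions, respectively. In the interior they differ only by
$$\Psi_t-\Psi_b=\psi^-\cdot(1-U)a.$$
The matrix $U$ has the stated form, and the error estimate also holds for its derivatives. Both solutions carry zero flux, so $U$ is exactly unitary. The eigenstates $x$ of the film correspond exactly to the solutions of $Ua=a$.

Consider the flux form at an interior plane $l_0$,
$$\mathcal J(\phi,\psi)=i\sum_{l\le l_0}[\phi^\dagger H\psi-(H\phi)^\dagger\psi].$$
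A prime denotes $\partial_E$. From $(H-E)\Psi'=\Psi$ we get
$$\mathcal J(\Psi_t,\Psi_t')=i\sum_{l\le l_0}|\Psi_t|^2,\qquad \mathcal J(\Psi_b,\Psi_b')=-i\sum_{l>l_0}|\Psi_b|^2 .$$
Subtracting at an eigenvalue gives $i\|x\|^2=\mathcal J(x,-\psi^-\cdot U'a)=a^\dagger U'a$. Hence
$$\|x\|^2=a^\dagger Qa,\qquad Q=-iU^\dagger U'.$$
Since $\partial_E\kappa=1/v$, we have $Q\ge cn$.

Now insert $x$ into Eq. (3). Each Bloch wave contributes $\beta/|v|$ per layer. Cross terms between different waves are geometric series in $l$ and reduce to contributions at the two faces. The evanescent waves and $\delta O_{t,b}$ also contribute only there. Each face thus gives a quadratic form in the amplitudes incident on it, and these forms define $C_t$ and $C_b$. Therefore
$$\langle x,O_nx\rangle=a^\dagger(n\mathcal B+\mathcal C)a+O(e^{-cn})|a|^2.$$

Choose orthonormal eigenvectors $a_m(E)$ of $U$, analytic in $E$, with eigenphases $\vartheta_m$. Then $\vartheta_m'=a_m^\dagger Qa_m$. At a degeneracy these vectors also diagonalize $Q$ within the degenerate space, so the corresponding film states are orthogonal. The Poisson formula
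$$\sum_pU^p=2\pi\sum_{m,j}a_ma_m^\dagger\,\delta(\vartheta_m-2\pi j)$$
now gives Eq. (7). ∎

The term $p=0$ of Eq. (7) is additive. The other terms are the quantum-well oscillations.

**Symmetry.** Bulk inversion gives
$$D_\pm(-\mathbf k)=-D_\mp(\mathbf k),\qquad B_\pm(-\mathbf k)=-B_\mp(\mathbf k).$$
Time reversal gives $S_{t,b}(-\mathbf k;\mathbf M)=S_{t,b}(\mathbf k;-\mathbf M)^{\rm T}$, for suitable phases of the waves. Transposing under the trace, we find for every $p$, up to exponentially small terms,
$${\rm Tr}[\mathcal BU^p]_{\mathbf k}+{\rm Tr}[\mathcal BU^p]_{-\mathbf k}={\rm Tr}[\mathcal BU^p]_{\mathbf k,\,S(\mathbf M)}-{\rm Tr}[\mathcal BU^p]_{\mathbf k,\,S(-\mathbf M)} .\tag{8}$$
In the last term only the reflection matrices are changed.

We call a film *reciprocal* if it is invariant under time reversal, or if its spin blocks are invariant under complex conjugation. The latter holds in every collinear ferromagnet without spin-orbit coupling. In a reciprocal film the term $n\mathcal B$ cancels between $\mathbf k$ and $-\mathbf k$, for any number of channels. In general it survives as the magnetic contrast of the reflection amplitudes.

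## III. RESULTS

For a downward wave $i$ and an upward wave $j$ define
$$q=\kappa_i^+-\kappa_j^-,\qquad \tau=\partial_Eq=\frac1{v_i^+}+\frac1{|v_j^-|},$$
$$\bar\beta(\omega)=\frac1\tau\Big(\frac{\beta_i^+}{v_i^+}+\frac{\beta_j^-}{|v_j^-|}\Big),\qquad R=(S_t)_{ij}(S_b)_{ji}.$$
Thus $\bar\beta$ is the bulk hyperpolarizability averaged over the round trip.

A *caliper* is a point $\mathbf k_*$ with $\nabla_kq=0$ at $E=\mu$. Equivalently, the two three-dimensional velocities are antiparallel. Let $\Delta$ be the absolute value of the Hessian determinant of $q$ there, and $\sigma\in\{0,\pm2\}$ its signature. We also put
$$A_p=\frac{X_p}{\sinh X_p},\qquad X_p=\pi pnT\tau .$$

A caliper is *simple* if it is regular, $N=1$, and $\Delta\ne0$. Then $R=e^{i\varphi}$, and we write
$$\varphi(\pm\mathbf k_*)=\bar\varphi\pm\delta .$$
The nonreciprocal phase $\delta$ is odd in $\mathbf M$.

**Theorem.** *Assume that all but finitely many $\mathbf k$ are quiet and that the remaining points are simple calipers. Let $n\to\infty$ with $nT$ bounded, $T=0$ included. Then there are constants $\chi_t$ and $\chi_b$, each determined by one half-crystal, such that*
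$$\chi_n-\chi_t-\chi_b=\frac1{\pi^2n}\sum_{\{\pm\mathbf k_*\}}\frac{\bar\beta(\omega)}{\sqrt\Delta}\sum_{p\ge1}\frac{A_p\sin p\delta}{p^2}\cos\Big[p(nq+\bar\varphi)+\frac{\pi\sigma}4\Big]+O\Big(\frac{\ln n}{n^2}\Big).\tag{9}$$
*The outer sum runs over pairs with $\mathbf k_*$ inequivalent to $-\mathbf k_*$. For a reciprocal film,*
$$\chi_n-\chi_t-\chi_b=\frac1{2\pi^2n^2}\sum_{\mathbf k_*}\frac{C_t+C_b}{\tau\sqrt\Delta}\sum_{p\ge1}\frac{A_p}{p^2}\sin\Big[p(nq+\varphi)+\frac{\pi\sigma}4\Big]+O\Big(\frac{\ln n}{n^3}\Big),\tag{10}$$
*where the outer sum runs over all calipers.*

*Proof.* Take $T=0$ first. Choose a partition of unity in $\mathbf k$. Each caliper gets a small window $\eta$ that equals one near it, and these windows are chosen symmetric under $\mathbf k\to-\mathbf k$. All other windows are additive by Lemma 1.

In a caliper window write $f=gf+(1-g)f$, where the smooth cutoff $g(E)$ equals one near $\mu$. The second part is smooth and hence additive. We apply Lemma 2 to the first part.

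Now $U=e^{i\Phi}$, with $\Phi=nq+\varphi+O(e^{-cn})$. The amplitude is $G=n\tau\bar\beta+C_t+C_b$. For $p\ne0$, three partial integrations give
$$\int^\mu\!dE\,gGe^{ip\Phi}=e^{ip\Phi}\Big[\frac{G}{ip\Phi'}+\frac{(G/\Phi')'}{p^2\Phi'}\Big]_{E=\mu}+O(|p|^{-3}n^{-2}).\tag{11}$$

The phase $\Phi/n$ tends to $q$ with all derivatives. It therefore has one nondegenerate stationary point $\mathbf k_n=\mathbf k_*+O(1/n)$ in the window. For smooth amplitudes $a$, stationary phase [16] with the large parameter $pn$ gives, uniformly in $p\ge1$,
$$\int\frac{d^2k}{(2\pi)^2}\,\eta\,a\,e^{ip\Phi}=\frac{a(\mathbf k_*)}{2\pi pn\sqrt\Delta}\,e^{ip\Phi(\mathbf k_n)+i\pi\sigma/4}+O\Big(\frac1{pn^2}\Big).\tag{12}$$

The second boundary term in Eq. (11) has amplitude $O(p^{-2}n^{-1})$, so it contributes $O(n^{-2})$ in total. In the first term, $G/\Phi'=\bar\beta+O(1/n)$. The sum over $p$ and the $\mathbf k$ integral may be interchanged, because $\sum_p\sin(p\Phi)/p$ has bounded partial sums. Replacing $\Phi(\mathbf k_n)$ by $nq+\varphi$ at $\mathbf k_*$ costs
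$$\sum_p\frac{\min(1,p/n)}{np^2}=O(n^{-2}\ln n).$$
To this accuracy each caliper contributes
$$\frac{\bar\beta}{2\pi^2n\sqrt\Delta}\sum_{p\ge1}\frac{\sin[p(nq+\varphi)+\pi\sigma/4]}{p^2}.\tag{13}$$

At $-\mathbf k_*$ the quantities $q,\tau,\Delta,\sigma$ are unchanged, while $\bar\beta$ changes sign. In particular $\bar\beta=0$ if $\mathbf k_*$ is equivalent to $-\mathbf k_*$. Adding the two members of each pair gives the oscillating term of Eq. (9).

The additive parts sum to $na+\chi_t+\chi_b$. The coefficient $a=\lim\chi_n/n$ is the bulk integral of ${\rm Tr}\,f(h)O_\infty$, and it vanishes by inversion. This proves Eq. (9) at $T=0$.

In a reciprocal film the term $n\tau\bar\beta$ cancels by Eq. (8), before any expansion is made. The exponentially small corrections to $\Phi$ remain exponentially small after summation, since by Eq. (12) the terms decay as $p^{-2}$. Repeating the calculation with $G=C_t+C_b$ gains a factor $1/n$ in every term and gives Eq. (10).

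For $T>0$, average the zero-temperature result over the Fermi level $\mu+\epsilon$ with the weight $-f'$. All estimates are uniform for $\epsilon$ in a fixed small interval, and the rest has weight $O(e^{-c/T})$. The phase of the $p$th term changes by
$$pn\tau\epsilon+O(pn\epsilon^2+p|\epsilon|).$$
The linear part averages to $A_p$. Since $T=O(1/n)$, the remainder gives a relative error $O(\min(1,p/n))$, which was estimated above. ∎

**Several channels.** Lemma 2 holds for any $N$ and with the full spin-orbit coupling. The $p=\pm1$ part of the term $n\mathcal B$ contains
$$n\sum_{ij}\tau\bar\beta\,\big(Re^{inq}+R^*e^{-inq}\big).$$
Let one pair $(i,j)$ have nondegenerate calipers at regular points $\pm\mathbf k_*$. Applying Eqs. (11) and (12) to its term, and using time reversal, gives the contribution
$$\frac{\bar\beta(\omega)A_1}{2\pi^2n\sqrt\Delta}\,{\rm Im}\Big\{[R(\mathbf M)-R(-\mathbf M)]\,e^{i(nq+\pi\sigma/4)}\Big\}+O(n^{-2}).\tag{14}$$
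This is the form appropriate to *bcc* Fe. Both the modulus and the phase of $R$ can now be nonreciprocal. For $N=1$, Eq. (14) reduces to the first harmonic of Eq. (9).

**An *fcc*(001) film.** We show that the hypothesis can be met and that both powers of $n$ occur. Take one orbital per spin, $\mathbf d=0$, and nearest-neighbor hopping:
$$\varepsilon=-W[c_xc_y+(c_x+c_y)\cos\kappa],\qquad c_x=\cos k_x,\quad s_x=\sin k_x,$$
and likewise for $y$. Each layer has the energy $\varepsilon_0=-Wc_xc_y$. Adjacent layers are coupled by $-b$, with $b=W(c_x+c_y)/2$.

For $\mathbf M\parallel y$, the spin-conserving Rashba coupling adds $\nu=\lambda s_xc_y$ to the top layer. The small parameter $\lambda\ne0$ has opposite signs for the two spins and reverses with $\mathbf M$. Each spin has its own value of $\mu$, measured from its exchange-shifted band. We take $0<\mu<W$.

The in-plane velocity is
$$W\big(s_x(c_y+\cos\kappa),\;s_y(c_x+\cos\kappa)\big),$$
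and it is the same for $\pm\kappa$. Three cases occur.

(a) Suppose $b\neq0$ and $\mu$ lies in the bulk band at $\mathbf k$. Then there is no bound state at $\mu$, and the point is quiet unless the in-plane velocity vanishes. This happens only at $\mathbf k=0$ and at the four neck points $(\pm k_0,\pm k_0)$, where $\cos^2k_0=\mu/W$, $0<k_0<\pi/2$, and $\kappa=\pm(\pi-k_0)$. At $\mathbf k=0$ the Hessian of $\varepsilon$ is $W(1+\cos\kappa)$ times the unit matrix, so this caliper is simple.

(b) Suppose $b=0$ and $\varepsilon_0=\mu$. The vector $\mathbf u={\rm sgn}(c_x)(-1/s_x,1/s_y,0)$ gives $V=2W|c_x|>0$ for all $\kappa$. The same bound holds on the states of the decoupled inner layers. The top layer is shifted away from $\mu$ by $\nu\neq0$. These points are quiet.

(c) Outside the bulk band there is only the surface state $\varepsilon_0+\nu+b^2/\nu$, which exists for $|\nu|>|b|$. This function is algebraic in the sines and cosines and has finitely many critical values. We exclude those values of $\mu$. All such points are then quiet.

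At a neck, $\partial_x^2\varepsilon=\partial_y^2\varepsilon=0$ and $|\partial_x\partial_y\varepsilon|=W\sin^2k_0$. The normal velocity is $2W\sin k_0\cos k_0$. Hence $\sqrt\Delta=\tan k_0$ and $\sigma=0$, so the necks are simple and the theorem applies. At $k_x=k_0$, Eq. (4) gives
$$\bar\beta_{xzz}=\frac{ie^3W\sin k_0\cos k_0}{4w^3}.$$
The boundary conditions $-b\Psi(0)=\nu\Psi(1)$ and $\Psi(n+1)=0$ give
$$S_t=-\frac{b+\nu e^{-i\kappa}}{b+\nu e^{i\kappa}},\qquad S_b=-e^{2i\kappa}.$$

The two pairs of necks contribute equally. For the element $xzz$ studied in Ref. [3] we obtain, per spin and at $T=0$,
$$\chi_n-\chi_t-\chi_b=\frac{ie^3\mu}{2\pi^2w^3n}\sum_{p\ge1}\frac{\sin p\delta\,\cos p\Theta_n}{p^2}+O(n^{-2}\ln n).\tag{15}$$
With $\xi=(\lambda/W)\sin k_0$, the phases are
$$\delta=-\arctan\frac{2\xi\sin k_0}{1-\xi^2},\qquad \Theta_n=2k_0(n+1)+\arg(1-\xi^2e^{-2ik_0}).$$
This term is odd in $\mathbf M$. For irrational $k_0/\pi$ the phases $\Theta_n$ are dense, so the power $n^{-1}$ is attained. The two spins have different periods and in general do not cancel.

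For small $\delta$ and $\Theta_n\notin2\pi\mathbb Z$, the sum in Eq. (15) behaves as $-\delta\ln|2\sin(\Theta_n/2)|$. At $\Theta_n\in2\pi\mathbb Z$, where a quantum-well saddle point crosses the Fermi level, it equals
$$\delta(1-\ln|\delta|)+O(\delta^3).$$
Linearity in spin-orbit coupling therefore fails near these thicknesses at $T=0$.

For a reciprocal example, let $\nu$ be a nonzero constant. Cases (a)–(c) are unchanged. Expanding Eq. (2) in $1/w$ gives
$$O_{zzz}=\frac{e^3}{4w^3}[H,l]+\frac{3e^3\nu b}{8w^4}\big(|1\rangle\langle2|+|2\rangle\langle1|\big)+O(w^{-5}).$$
The first term has zero expectation value in every eigenstate. The second gives
$$C_t+C_b=\frac{3e^3\nu}{4w^4}(\varepsilon_0+\nu-\mu)|\Psi(1)|^2+O(w^{-5}).$$
This is generically nonzero, so the power $n^{-2}$ in Eq. (10) is attained as well.

## IV. DISCUSSION

The theorem derives the thickness-independent surface signal that was built into Ref. [3] through a weight factor. It also shows where that picture fails. If $O$ is replaced by any operator localized at the faces, then $\mathcal B=0$ and the same proof gives oscillations of order $n^{-2}$, even in a magnetic film. Such a model therefore misses the leading thickness dependence in Eq. (9).

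The mechanism is as follows. Nonreciprocal reflection makes the quantum-well states at $\mathbf k_*$ and $-\mathbf k_*$ cross the Fermi level at different thicknesses. The resulting imbalance of carriers extends over the whole film and has the bulk hyperpolarizability $\bar\beta$. Local inversion symmetry of the inner layers [8] does not forbid this.

The slow term requires calipers away from the inversion-symmetric points of the zone. It also requires $\delta\neq0$, which excludes centrosymmetric slabs and the polar geometry on a surface with a twofold normal axis. The free-standing slabs of Ref. [3], the monolayers and polar geometry of Ref. [4], and the choice $\mathbf k=0$ in Ref. [7] each exclude it.

Equation (9) can be tested without knowing the interface potentials. Frequency and tensor indices enter only through $\bar\beta(\omega)$, and the remaining factors are real. If one family of symmetry-related calipers dominates, the difference spectra of all sufficiently thick films are real multiples of one bulk spectrum.

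The periods are those of interlayer exchange coupling and do not depend on the photon energy. In films covered by the theorem, photon-dependent periods like those of Ref. [7] can matter only before the asymptotic regime is reached. That regime requires $n$ to exceed the range of $O$, which is of order $v/\alpha$. We do not claim that Eq. (9) explains the long periods observed in Ref. [5]. Thermal damping is moderate: for a normal velocity of $10^6$ m/s and a spacing of 1.8 Å, $X_1$ reaches one at about 23 layers at room temperature.

We have worked with independent electrons, a fixed Hamiltonian and Fermi level, flat faces, and a uniform optical field. No numerical Fe spectra have been computed. The overlapping Fermi sheets of *bcc* Fe are not expected to satisfy the hypothesis of the theorem. For such metals Eqs. (7), (8), and (14) hold at regular points, but we have not proved a bound on the sum of all multiple-reflection paths or on the non-regular points that are not quiet. Evaluating Eq. (14) for Fe needs only the bulk quantity $\bar\beta$ and the reflection matrices of the two faces, both of which are accessible to *ab initio* methods.
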